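# An Elementary Proof of the Jech–Shelah Theorem on Products of Cardinals

Claude

*Autonomous unpublished manuscript*

### Abstract

We give a short proof, without pcf theory, of the theorem of Jech and Shelah that Tarski's conjecture on products of cardinals, if false, fails for a sequence of length $\omega_1+\omega$.

---

The rules for evaluating infinite products of alephs go back to Tarski's paper [T] of 1925. He proposed there that

$$\prod_{\xi<\beta}\aleph_{\sigma_\xi}=\aleph_\alpha^{\,|\beta|} \tag{1}$$

whenever $\beta$ is a limit ordinal and $\{\sigma_\xi\}_{\xi<\beta}$ is a strictly increasing sequence of ordinals with limit $\alpha$. The inequality $\le$ is trivial. We recall two standard facts, which are all the cardinal arithmetic we shall need.

*Remarks.* 1. Equality (1) holds when $\beta$ is a cardinal: split $\beta$ into $\beta$ cofinal sets, each of which contributes a factor of at least $\aleph_\alpha$. By passing to a cofinal subsequence, we see that for any limit $\beta$ the product is at least $\aleph_\alpha^{\,\operatorname{cf}\beta}$.

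2\. For infinite cardinals $\lambda$ and $\rho$, call $\lambda$ *$\rho$-strong* if $\nu^\rho<\lambda$ for all cardinals $\nu<\lambda$. In that case $2^\rho<\lambda$. Moreover, $\lambda^\rho=\lambda$ if $\rho<\operatorname{cf}\lambda$, and $\lambda^\rho=\lambda^{\operatorname{cf}\lambda}$ otherwise [J, Theorem 5.20].

Jech and Shelah [JS] observed that (1) fails in a model of Magidor [M], and they determined exactly when a counterexample exists.

**Theorem** (Jech and Shelah [JS]). *Tarski's conjecture is false if and only if some singular cardinal $\aleph_\gamma$ of cofinality $\aleph_1$ satisfies*

$$\aleph_\gamma>\aleph_{\omega_1}^{\,\aleph_1}\quad\text{and}\quad \aleph_\gamma^{\,\aleph_1}>\aleph_{\gamma+\omega}^{\,\aleph_0}. \tag{2}$$

*In that case there is a counterexample of length $\omega_1+\omega$.*

One direction is a computation from [JS]. Given (2), list the cardinals $\aleph_\xi$, $\xi<\omega_1$, followed by the cardinals $\aleph_{\gamma+n}$, $n<\omega$. By Remark 1, the product of this sequence of length $\omega_1+\omega$ is

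$$\aleph_{\omega_1}^{\,\aleph_1}\cdot\aleph_{\gamma+\omega}^{\,\aleph_0}<\aleph_\gamma^{\,\aleph_1}\le\aleph_{\gamma+\omega}^{\,\aleph_1},$$

so (1) fails.

The proof of the other direction in [JS] is the only earlier one I know. It uses pcf generators and their transitive refinement, the Galvin–Hajnal bound [GH], a scale constructed modulo a normal ideal, and Shelah's theorem representing the regular cardinals up to $\aleph_{\delta+\omega}^{\,\aleph_0}$ as cofinalities of ultraproducts. The proof below needs only the Remarks, Fodor's lemma and Zorn's lemma. (For a recent elimination of pcf theory from a different result, Shelah's bounds at $\aleph_\omega$, see Golshani [G].)

We keep the two-step plan of [JS]: first find a cardinal like the one in (2) but of arbitrary uncountable cofinality, and then reflect it to cofinality $\aleph_1$. Lemma 1 condenses Lemmas 1–3 of [JS], and Lemma 2 corresponds to their Lemma 4. The main difference is the proof of Lemma 2, which here is a direct count based on maximal almost disjoint families.

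For $\lambda=\aleph_\gamma$ we write $\lambda^{+n}=\aleph_{\gamma+n}$ and $\lambda^{+\omega}=\aleph_{\gamma+\omega}$.

**Lemma 1.** *Any counterexample to (1) yields a singular cardinal $\lambda>\aleph_{\omega_1}^{\,\aleph_1}$, of uncountable cofinality $\kappa$, such that $\lambda$ is $\kappa$-strong and $\lambda^\kappa>(\lambda^{+\omega})^{\aleph_0}$.*

*Proof.* Let $\pi$ be the product in the counterexample, and put $\mu=\aleph_\alpha$ and $\rho=|\beta|$. By Remark 1,

$$\mu^{\operatorname{cf}\beta}\le\pi<\mu^\rho\qquad\text{and}\qquad \aleph_\rho^{\,\rho}=\prod_{\xi<\rho}\aleph_\xi\le\pi .$$

In particular $\rho$ is uncountable. Let $\lambda\le\mu$ be the least cardinal with $\lambda^\rho>\pi$.

If $\nu^\rho\le\pi$, then $(\nu^\rho)^\rho\le\pi$, and so $\nu^\rho<\lambda$. Applied to all $\nu<\lambda$, this shows that $\lambda$ is $\rho$-strong. Applied to $\nu=\aleph_\rho$, it shows that $\lambda>\aleph_\rho^{\,\rho}\ge\aleph_{\omega_1}^{\,\aleph_1}$.

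Let $\kappa=\operatorname{cf}\lambda$. Since $\lambda^\rho>\pi\ge\lambda$, Remark 2 gives $\kappa\le\rho$ and $\lambda^\kappa=\lambda^\rho$. Thus $\lambda$ is singular and $\kappa$-strong, and

$$\lambda^\kappa>\pi\ge\mu^{\operatorname{cf}\beta}.$$

As $\lambda\le\mu$, this forces $\kappa>\operatorname{cf}\beta=\operatorname{cf}\mu$. Hence $\kappa$ is uncountable and $\lambda<\mu$. Since $\mu$ is a limit cardinal, $\lambda^{+\omega}\le\mu$, and therefore $(\lambda^{+\omega})^{\aleph_0}\le\mu^{\operatorname{cf}\beta}<\lambda^\kappa$. ∎

From now on, $\lambda$ is any singular cardinal of uncountable cofinality $\kappa$ that is $\kappa$-strong. Fix a continuous increasing sequence $\{\lambda_i\}_{i<\kappa}$ of infinite cardinals with limit $\lambda$ such that $\lambda_i^{\,\kappa}<\lambda_{i+1}$ for all $i$. For limit $i$, the cardinal $\lambda_i$ is $\kappa$-strong and has cofinality $\operatorname{cf} i$. So by Remark 2,

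$$\text{if }\operatorname{cf} i=\omega_1,\text{ then }\ \lambda_i^{\,\aleph_0}=\lambda_i\ \text{ and }\ \lambda_i^{\,\kappa}=\lambda_i^{\,\aleph_1}. \tag{3}$$

**Lemma 2.** *If the set*

$$S=\{i<\kappa:\ \operatorname{cf} i=\omega_1\ \text{ and }\ \lambda_i^{\,\aleph_1}\le(\lambda_i^{+\omega})^{\aleph_0}\}$$

*is stationary, then $\lambda^\kappa\le(\lambda^{+\omega})^{\aleph_0}$.*

The Theorem follows from these two lemmas. Take $\lambda$ as in Lemma 1. If $\kappa=\aleph_1$, then $\lambda$ itself satisfies (2). If $\kappa>\aleph_1$, then the ordinals $i<\kappa$ of cofinality $\omega_1$ with $\lambda_i>\aleph_{\omega_1}^{\,\aleph_1}$ form a stationary set, whereas $S$ is nonstationary by Lemma 2. For any such $i\notin S$, the singular cardinal $\lambda_i$ has cofinality $\aleph_1$ and satisfies (2).

It remains to prove Lemma 2. We say that something holds for *almost all* $i$ if the exceptions form a nonstationary subset of $\kappa$.

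*Definition.* A *transversal* for a sequence of sets $\{A_i\}_{i<\kappa}$ is a function $f$, defined on a stationary subset of $\kappa$, such that $f(i)\in A_i$ for all $i\in\operatorname{dom}f$. Two transversals $f$ and $g$ are *almost disjoint* if $|f\cap g|<\kappa$, that is, if they agree only on a bounded subset of $\kappa$. A family is almost disjoint if any two distinct members are.

No transversal is almost disjoint from itself. So if we restrict each member of an almost disjoint family to a stationary subset of its domain, we obtain an almost disjoint family of the same size.

The next lemma is classical. It is the finite case of the bound in [GH], and the argument is the one used by Baumgartner and Prikry [BP] to prove Silver's theorem; see also [EHM] and [J, Chapter 8].

**Lemma 3.** *Let $n<\omega$, and let $|A_i|\le\lambda_i^{+n}$ for all $i<\kappa$. Then every almost disjoint family $F$ of transversals for $\{A_i\}_{i<\kappa}$ has size at most $\lambda^{+n}$.*

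*Proof.* We may assume that $A_i=\lambda_i^{+n}$, and we use induction on $n$.

Let $n=0$ and $f\in F$. For each limit $i\in\operatorname{dom}f$ there is $j<i$ with $f(i)<\lambda_j$. By Fodor's lemma, $f$ has a restriction to a stationary set with all values in a single $\lambda_j$. There are at most $\sum_{j<\kappa}2^\kappa\cdot\lambda_j^{\,\kappa}=\lambda$ such restrictions, so $|F|\le\lambda$.

Now let $n>0$, and suppose that $|F|>\lambda^{+n}$. Since $2^\kappa<\lambda$, we may assume that all members of $F$ have the same domain. For $f,g\in F$, say that $f$ is *below* $g$ if the set $\{i:f(i)\le g(i)\}$ is stationary. Of any two members of $F$, one is below the other.

At most $\lambda^{+(n-1)}$ members of $F$ are below a given $g$. To see this, restrict each such $f$ to $\{i:f(i)\le g(i)\}$ and apply the induction hypothesis to the sets $g(i)+1$.

Take $G\subseteq F$ of size $\lambda^{+n}$. At most $\lambda^{+n}$ members of $F$ are below some member of $G$, so there is $f\in F$ that is below no member of $G$. But then all $\lambda^{+n}$ members of $G$ are below $f$, a contradiction. ∎

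*Definition.* A *slalom* is a sequence of sets $B=\{B_i\}_{i<\kappa}$ with $|B_i|\le\lambda_i$ for all $i$. It *captures* a transversal $f$ if $f(i)\in B_i$ for almost all $i\in\operatorname{dom}f$.

The following lemma takes the place of all the pcf theory. Its statement is close to known results. It is the counterpart of [JS, Lemma 8], and for $n=1$ it follows from Shelah's theorem on scales of length $\lambda^+$ [AM, Theorem 2.23]. Cofinal families of size at most $\lambda^{+n}$ on *some* stationary set are obtained from scales in [L, §2]. We need capture *almost everywhere*, because we shall treat all $n$ at once.

**Lemma 4.** *For each $n<\omega$ there is a family $\mathcal B_n$ of at most $\lambda^{+n}$ slaloms such that every transversal for $\{\lambda_i^{+n}\}_{i<\kappa}$ is captured by a member of $\mathcal B_n$.*

*Proof.* Let $H$ be a maximal almost disjoint family of transversals for $\{\lambda_i^{+n}\}_{i<\kappa}$. By Lemma 3, $|H|\le\lambda^{+n}$. Hence there is a family $\mathcal G\subseteq[H]^{\le\lambda}$ of size at most $\lambda^{+n}$ such that each member of $[H]^{\le\lambda}$ is included in a member of $\mathcal G$.

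[This holds for any set of size at most $\lambda^{+n}$, by induction on $n$. For $n=0$ take the set itself. For $n>0$, each member of $[\lambda^{+n}]^{\le\lambda}$ is included in one of the $\lambda^{+n}$ proper initial segments of $\lambda^{+n}$, and the induction hypothesis applies to each segment.]

Write each $G\in\mathcal G$ as an increasing union $\bigcup_{i<\kappa}G_i$ with $|G_i|\le\lambda_i$, and define a slalom $B^G$ by

$$B^G_i=\{g(i):\ g\in G_i\ \text{ and }\ i\in\operatorname{dom}g\}.$$

We show that $\mathcal B_n=\{B^G:G\in\mathcal G\}$ is as required.

Given a transversal $f$, let

$$N=\{g\in H:\ |f\cap g|=\kappa\}.$$

Since $H$ is almost disjoint, the map $g\mapsto f\cap g$ is one-to-one on $N$. Thus $|N|\le2^\kappa<\lambda$, and $N\subseteq G$ for some $G\in\mathcal G$. Let

$$T=\{i\in\operatorname{dom}f:\ f(i)\notin B^G_i\}.$$

If $g\in G$, say $g\in G_j$, then $g$ agrees with $f$ at no $i\ge j$ in $T$. If $g\in H\setminus G$, then $g\notin N$. In both cases $|(f{\restriction}T)\cap g|<\kappa$. So if $T$ were stationary, we could add $f{\restriction}T$ to $H$, contrary to maximality. Hence $B^G$ captures $f$. ∎

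*Proof of Lemma 2.* We divide $[\lambda]^\kappa$ into at most $(\lambda^{+\omega})^{\aleph_0}$ classes, each of size at most $\lambda$.

For $i\in S$, by (3) and Remark 1,

$$\lambda_i^{\,\kappa}=\lambda_i^{\,\aleph_1}\le(\lambda_i^{+\omega})^{\aleph_0}=\prod_{n<\omega}\lambda_i^{+n}.$$

So we can fix a one-to-one map $c_i$ from $[\lambda_i]^{\le\kappa}$ into the Cartesian product $\prod_{n<\omega}\lambda_i^{+n}$. For $X\in[\lambda]^\kappa$ define

$$f_X(i)=c_i(X\cap\lambda_i)\qquad(i\in S).$$

If $X\ne Y$, then $X\cap\lambda_i\ne Y\cap\lambda_i$ for all large $i$, so $f_X$ and $f_Y$ are almost disjoint.

For each $n$, the $n$-th coordinate $i\mapsto f_X(i)(n)$ is a transversal for $\{\lambda_i^{+n}\}_{i<\kappa}$. By Lemma 4 we can choose $B^n\in\mathcal B_n$ that captures it. Call the sequence $\{B^n\}_{n<\omega}$ the *type* of $X$. There are at most $\prod_{n<\omega}\lambda^{+n}=(\lambda^{+\omega})^{\aleph_0}$ types.

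Fix a type $\{B^n\}_{n<\omega}$. Let $A_i=\prod_{n<\omega}B^n_i$ for $i\in S$, and $A_i=\emptyset$ for $i\notin S$. For $i\in S$ we have, by (3),

$$|A_i|\le\lambda_i^{\,\aleph_0}=\lambda_i .$$

If $X$ has this type, then $f_X(i)\in A_i$ for almost all $i\in S$, because a countable union of nonstationary sets is nonstationary. After the exceptional points are removed from their domains, these functions $f_X$ are pairwise almost disjoint transversals for $\{A_i\}_{i<\kappa}$. By Lemma 3 with $n=0$, at most $\lambda$ sets $X$ have the given type. Therefore

$$\lambda^\kappa\le\lambda\cdot(\lambda^{+\omega})^{\aleph_0}=(\lambda^{+\omega})^{\aleph_0}.$$

This proves Lemma 2, and with it the Theorem. ∎
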